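# Factorization of generalized theta functions on arbitrary reduced curves

Claude

*Autonomous unpublished manuscript*

## Introduction

Generalized theta functions are the sections of the theta line bundle on a moduli space of semistable parabolic sheaves on a curve. The fusion rules of conformal field theory predict that, when the curve has a node, they break up into theta functions on the normalization, with new parabolic structures over the node. For an irreducible curve with one node this was proved in [NR] for rank two and in [Su1] for all ranks. For two smooth curves meeting in one node it was proved in [DW] for rank two and by Sun [Su2] for all ranks.

Sun's isomorphisms are not canonical. Kausz [Kau] later found a canonical decomposition on the stack of Gieseker bundles over an irreducible one-nodal curve. Sun and Zhou [SZ] proved the vanishing of $H^1$ for one-nodal curves and deduced the Verlinde formula. All these results depend on the explicit structure of the moduli space near a sheaf which is not locally free at the node. For a general singularity no such description is available. We show here that factorization nevertheless holds for every reduced curve.

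Let $X$ be a reduced projective curve over $\mathbb C$ with normalization $\pi:\widetilde X=\coprod_jX_j\to X$. Let $B\subset\widetilde X$ be the preimage of the singular set, and put $O_p=\widehat{\mathcal O}_{X,p}$. Fix a parabolic datum $\omega$ of rank $r$ and level $k$ (Definition 1.1). Let $\mathcal T_X$ be the stack of torsion free parabolic sheaves of type $\omega$, and $\mathcal U_X$ the moduli scheme of the semistable ones. Let $\mathcal U_X^{sn}$ be the same moduli space with its reduced seminormal structure. For nodal curves, in particular in [Su2], one has $\mathcal U_X^{sn}=\mathcal U_X$. Put
$$P_k=\{\mu\in\mathbb Z^r\mid 0\le\mu_r\le\dots\le\mu_1\le k-1\}.$$
For $\mu\in P_k^B$, let $\mu_p$ be the part of $\mu$ over $p$. Let $\mathcal U^\mu_{X_j}$ be the moduli space on $X_j$ with the additional weights $\mu_x$ at the points $x\in B\cap X_j$.

**Factorization Theorem.** *Fix $r$ and $k$. To each reduced curve singularity $O$, with branches labelled by elements $\mu$ of $P_k$, are attached finite dimensional vector spaces $\mathbb M^\mu_{sn}(O)$ and $\mathbb M^\mu(O)$ such that the following holds for all $X$ and $\omega$.*

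1. *There is a canonical isomorphism*
$$H^0(\mathcal U^{sn}_X,\Theta)\cong\bigoplus_{\mu\in P_k^B}\ \bigotimes_p\mathbb M_{sn}^{\mu_p}(O_p)\otimes\bigotimes_jH^0(\mathcal U^\mu_{X_j},\Theta).$$

2. *There is a canonical isomorphism*
$$H^0(\mathcal T_X,\Theta)\cong\bigoplus_{\mu\in P_k^B}\ \bigotimes_p\mathbb M^{\mu_p}(O_p)\otimes\bigotimes_jH^0(\mathcal U^\mu_{X_j},\Theta).$$

3. *In (2) one may replace $\mathcal T_X$ by the scheme $\mathcal U_X$ in each of the following cases.*

   *(a) $\omega=m\omega'$, so that $\Theta=\Theta_{\omega'}^m$, and $m$ exceeds a constant $c$ which depends only on $r$ and the singularities.*

   *(b) Every singular point other than a node lies on a single irreducible component, and this component has geometric genus at least $2$ if $r\ge2$.*

Here "canonical" means that nothing is chosen except formal parameters on the branches and orderings which fix signs. For a node the multiplicity spaces are lines or zero, and (1) gives the theorem of [Su2] in canonical form (Corollary 3.1). In general they are spaces of theta functions on a model curve with rational components (Proposition 3.1).

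One would like (3) to hold with no hypothesis. This is false, whatever multiplicities are allowed. Theorem 4.1 gives curves with two components on which every formula of this shape fails for the scheme $\mathcal U_X$, and on which $H^1(\mathcal U_X,\Theta)\ne0$. It also shows that $c$ cannot be chosen independently of the singularities.

In §1 we extend theta functions from the moduli space to the stack, by Teleman's method of weights in local cohomology [Te2]. In §2 we describe them by generalized parabolic sheaves of arbitrary depth, which extend those of [Bh], [NR], [Su2]. The gluing conditions then become equivariance under a loop group. In §3 we prove the theorem. The loop group action on theta functions, and its decomposition into highest weight modules, come from [PS], [TUY], [BL] and [Te1]; the last paper also treats semisimple principal bundles on singular curves. §4 contains the counterexample.

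## §1 Moduli space of parabolic sheaves

Curves are reduced and projective, but need not be connected. Seminormal rings are reduced by convention. Seminormality is preserved by products over $\mathbb C$, by smooth base change and by completion [GT].

**Definition 1.1.** A *parabolic datum* $\omega$ of rank $r$ and level $k$ is a finite set $I$ of smooth points of $X$, with integers $\lambda_1(x)\ge\dots\ge\lambda_r(x)$ for $x\in I$ such that $\lambda_1(x)-\lambda_r(x)<k$. The datum $m\omega$ is obtained by multiplying $k$ and all $\lambda_i(x)$ by $m$.

A *parabolic sheaf* is a torsion free sheaf $E$, of any rank on each component, with an increasing filtration $(F_aE_x)_{a\in\mathbb Z}$ of each fibre $E_x$, $x\in I$. The jumps, called weights, must lie in $[\lambda_r(x),\lambda_1(x)]$. Morphisms preserve the filtrations. Put
$$\theta(E)=k\chi(E)-\sum_{x\in I}\sum_aa\dim \mathrm{gr}_aE_x.$$
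Subsheaves are taken saturated, with the induced filtrations. We call $E$ *semistable* if $\theta(E)=0$ and $\theta\le0$ on all subsheaves. It is *of type $\omega$* if it has rank $r$ on every component and its weights at $x$ are the $\lambda_i(x)$.

**Notation 1.1.** Let $\mathcal T=\mathcal T_X$ be the stack of parabolic sheaves of type $\omega$, with arbitrary Euler characteristic. Let
$$\Theta=(\det R\Gamma(E))^{-k}\otimes\bigotimes_{x,a}(\det \mathrm{gr}_aE_x)^a .$$
Scalars act on $\Theta$ with weight $-\theta(E)$, so its sections vanish where $\theta(E)\neq0$.

In the notation of [Su2], $\alpha_x=\lambda_r(x)$ and the $d_i(x)$ are the nonzero differences of consecutive $\lambda_i(x)$. The points $y_j$ of [Su2] are included in $I$ with weights $(\ell_j,\dots,\ell_j)$. The semistability and theta bundle above are then those of [Su2].

After a twist by a line bundle, our semistability is parabolic slope semistability for an ample line bundle. Hence $\mathcal T^{ss}$ is the quotient stack of a parameter scheme with a projective good quotient $\mathcal U_X$ ([Si], [Ni], [Ta]). At a polystable sheaf $\bigoplus V_i\otimes E_i$ the stabilizer acts on $\Theta$ by $\prod\det_{V_i}^{-\theta(E_i)}=1$, so $\Theta$ descends. The quotient of the seminormalized parameter scheme is seminormal, and finite and bijective over $\mathcal U_X$. It is therefore $\mathcal U_X^{sn}$, and
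$$H^0(\mathcal U_X,\Theta)=H^0(\mathcal T^{ss},\Theta),\qquad H^0(\mathcal U^{sn}_X,\Theta)=H^0((\mathcal T^{ss})^{sn},\Theta).$$

If a morphism $E_1\to E_2$ of parabolic sheaves is generically bijective, then
$$\theta(E_1)\le\theta(E_2),\quad\text{with equality only for an isomorphism.}\tag{1.1}$$
Indeed, the sum of the weights at $x$ is $\lambda_r\dim E_x+\sum_{\lambda_r\le a<\lambda_1}\dim (E_x/F_aE_x)$. Each of the fewer than $k$ terms of the last sum increases by at most the length of the cokernel at $x$.

For $E$ with $\theta(E)=0$, let $\eta(E)\ge0$ be the maximum of $\theta$ on its subsheaves.

**Lemma 1.1.** *(1) There is a smallest subsheaf $E'$ with $\theta(E')=\eta(E)$. If $E''=E/E'$, then $\mathrm{Hom}(E',E''\otimes\xi)=0$ for all $\xi\in\mathrm{Pic}^0(X)$. The subsheaf attached to $E'\oplus E''$ is again $E'$.*

*(2) The locus $\theta=0$ is a union of open substacks of finite type $\mathcal T^{ss}=\mathcal V_0\subset\mathcal V_1\subset\cdots$. The complement of $\mathcal V_{n-1}$ in $\mathcal V_n$ is a closed substack $\mathcal S_n$, which parametrizes the pairs $E'\subset E$ with $E'$ of a given numerical type. The value of $\eta$ on $\mathcal S_n$ does not decrease with $n$.*

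*Proof.* For two subsheaves, (1.1) gives
$$\theta(E_1\cap E_2)+\theta((E_1+E_2)^{sat})\ge\theta(E_1)+\theta(E_2),$$
so $E'$ exists. We have $\theta>0$ on the nonzero quotients of $E'$ and $\theta\le0$ on the subsheaves of $E''$. Together with (1.1), this proves the rest of (1).

A numerical type consists of ranks, Euler characteristic and weights. There are finitely many for each value of $\theta$. Order them by increasing $\theta$, and then by decreasing total rank. By (1.1), the saturated limit of $E'$ under a specialization has either larger $\theta$ or the same type. Hence the type of $E'$ can only move up, and the $\mathcal V_n$ are open. They are bounded because $\chi$ is bounded above on subsheaves.

The same argument shows that the stack of pairs is proper over $\mathcal V_n$. The map is injective, and it is unramified since $\mathrm{Hom}(E',E'')=0$. So it is a closed immersion. $\square$

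We call $E'\oplus E''$, with $\eta>0$, a *split point*. Every point of $\mathcal S_n$ specializes to one. Let $\mathbb G_m$ act by scaling $E'$, and call its weights *degrees*. Linear forms on $\mathrm{Ext}^1(E',E'')$ then have degree $1$, and the fibre of $\Theta$ has degree $-\eta$.

**Notation 1.2.** Let $A$ be a $\mathbb Z$-graded ring, finitely generated over a noetherian ring $A_0$. Write $J$ for the ideal generated by $A_{>0}$. In degrees $\ge0$, the modules $H^i_J(A)$ agree with the local cohomology of $A_{\ge0}$. By Serre's theorems these graded pieces are finite over $A_0$ and vanish in large degrees. Let $c(A)$ be the largest degree occurring in $\bigoplus_iH^i_J(A)$. For a variable $w$,
$$\begin{aligned}H^i_J(A[w])&=H^i_J(A)[w]&&\text{if }\deg w\le0,\\ H^{i+1}_J(A[w])&=H^i_J(A)\otimes w^{-1}\mathbb C[w^{-1}]&&\text{if }\deg w=1.\end{aligned}\tag{1.2}$$
The *graded completion* at a fixed point is $\widehat A=A\otimes_{A_0}\widehat{A_0}$. It is the sum of the eigenspaces of the complete local ring, and $H^i_J(\widehat A)=H^i_J(A)\otimes_{A_0}\widehat{A_0}$.

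**Lemma 1.2.** *Each split point of $\mathcal S_n$ has a chart, that is, a smooth morphism $[\mathrm{Spec}\,A/\mathbb G_m]\to\mathcal V_n$ with the following properties. It is miniversal at a fixed point $a$ over the split point, $\Theta$ has a generator of degree $-\eta$, and the preimage of $\mathcal S_n$ is $V(J)$ as a set.*

*Proof.* Write $\mathcal V_n=[\mathbf R/GL(V)]$, where $V=H^0(E(l))$ with $l\gg0$ and $\mathbf R$ is open in a flag bundle over a Quot scheme. Take a $\mathbb G_m$-invariant affine neighbourhood of $a$. Cut it by homogeneous functions which restrict to local coordinates on the orbit of $a$. After shrinking, this is smooth over $\mathcal V_n$, miniversal at $a$, and trivializes $\Theta$.

The cotangent space at $a$ of the preimage of $\mathcal S_n$ has degrees $\le0$, so $J$ vanishes on this preimage near $a$. Conversely, a point of $V(J)$ flows to a fixed point. Its sheaf therefore has a subsheaf of the type of $E'$, provided the fixed locus is connected. Shrinking once more gives the lemma. $\square$

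**Lemma 1.3.** *Suppose that every split point of $\mathcal S_n$ has a chart for which $H^0_J(A)$ and $H^1_J(A)$ vanish in degrees $\ge\eta$. Then $H^0(\mathcal V_n,\Theta)=H^0(\mathcal V_{n-1},\Theta)$. The same holds for the seminormalizations, with $A^{sn}$ in place of $A$.*

*Proof.* Let $\mathcal F$ be $\Theta$, or the direct image of $\Theta$ from $\mathcal V_n^{sn}$. Let $j$ be the inclusion of $\mathcal V_{n-1}$. There is an exact sequence
$$0\to\mathcal G^0\to\mathcal F\to j_*j^*\mathcal F\to\mathcal G^1\to0,\qquad\mathcal G^i=\mathcal H^i_{\mathcal S_n}(\mathcal F).$$
On each chart, $\mathcal G^0$ and $\mathcal G^1$ have only negative degrees. The charts cover $\mathcal S_n$, so $H^0(\mathcal G^1)=0$. It remains to show that $\mathcal G^0$ has no cohomology. After filtering by powers of the ideal of $\mathcal S_n$, we may replace it by a coherent sheaf $\mathcal G$ on $\mathcal S_n$ whose fibres at split points have negative degrees.

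Write $\mathcal S_n=[\mathbf R^+/P]$. Here $\mathbf R^+$ is the locus where $H^0(E'(l))$ is a fixed subspace $V'\subset V$, and $P$ is the stabilizer of $V'$. The limit map $\mathrm{gr}:\mathbf R^+\to\mathbf R^0$ onto the fixed locus is affine, and $\mathrm{gr}_*\mathcal O$ has degrees $\le0$. By graded Nakayama, $\mathrm{gr}_*\mathcal G$ has negative degrees.

Let $P_0$ be the Levi factor of $P$, and $\mathfrak u=\mathrm{Hom}(V/V',V')$ the Lie algebra of its unipotent radical. The cohomology of $\mathcal G$ is that of the complex $\bigwedge^\bullet\mathfrak u^*\otimes \mathrm{gr}_*\mathcal G$ on $[\mathbf R^0/P_0]$. It vanishes, because the central $\mathbb G_m\subset P_0$ acts trivially on $\mathbf R^0$ and with negative degrees on the complex. $\square$

**Lemma 1.4.** *If $A$ is seminormal, then $H^0_J(A)$ and $H^1_J(A)$ vanish in positive degrees.*

*Proof.* An element of positive degree lies in $J$. If it is $J$-torsion, it is nilpotent and hence zero. Thus $A_d$ injects into the functions on $\mathrm{Spec}\,A\smallsetminus V(J)$ for $d>0$.

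Let $s$ be such a function, homogeneous of positive degree. By Serre's theorem, $s^n\in A$ for all large $n$. Suppose that $s^{2n},s^{3n}\in A$. By seminormality [Sw] there is $b\in A$ with $b^2=s^{2n}$ and $b^3=s^{3n}$, and then $b$ restricts to $s^n$. Descending induction on $n$ gives $s\in A$. $\square$

We now localize the charts. The map from deformations of a parabolic sheaf $E$ to deformations of the modules $\widehat E_p$ at the singular points is formally smooth, with relative tangent space $H^1(\mathcal End\,E)$. This holds because $H^2(\mathcal End\,E)=H^1(\mathcal Ext^1(E,E))=0$; see [FGS, §A]. Hulls can be chosen equivariantly [Ri]. So at a split point
$$\widehat A=\big(A_{loc}[w_1,\dots,w_n]\big)^\wedge,\tag{1.3}$$
where $A_{loc}$ is the graded hull of $(\widehat E'_p\oplus\widehat E''_p)_p$. The $w_i$ have degrees $0,\pm1$, and exactly $h^1(\mathcal Hom(E',E''))$ of them have degree $1$. Here $\mathcal Hom$ denotes parabolic homomorphisms.

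**Notation 1.3.** A singularity $O\subset\prod_x\mathbb C[[t_x]]$ has a *model curve* $Y(O)$. It is obtained by taking one line $\mathbb P^1$ with coordinate $t_x$ for each branch, and pinching the origins to a point with complete local ring $O$.

**Theorem 1.1.** *(1) Restriction gives $H^0(\mathcal T^{sn},\Theta)=H^0(\mathcal U_X^{sn},\Theta)$.*

*(2) There is $c\geq 0$, depending only on $r$ and the $O_p$, such that restriction of sections of $\Theta$ from $\mathcal T$ to the finite type open substack $\{\theta=0,\ \eta\le c\}$ is bijective.*

*(3) In cases (a) and (b) of the Factorization Theorem, $H^0(\mathcal T,\Theta)=H^0(\mathcal U_X,\Theta)$.*

*Proof.* Part (1) follows from Lemmas 1.3 and 1.4. For the other parts, the hypothesis of Lemma 1.3 may be checked on $\widehat A$, since we can shrink $\mathrm{Spec}\,A_0$.

(2) By (1.2) and (1.3), it suffices to bound $c(A_{loc})$. A torsion free $O_p$-module lies between the module it generates over the normalization and the product of that module with the conductor. So all the pairs $(\widehat E'_p,\widehat E''_p)_p$ occur in one bounded family of pairs of sheaves on $\coprod_pY(O_p)$.

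Their direct sums are fixed points in finitely many invariant affine open sets $\mathrm{Spec}\,A^\alpha$ of Quot schemes, each smooth over the stack of sheaves. At such a point $\widehat{A^\alpha}$ has the form (1.3), with $n\le\dim A^\alpha$ and $\deg w_i\le1$. By (1.2),
$$c(A_{loc})\le\max_\alpha\,\big(c(A^\alpha)+\dim A^\alpha\big).$$

(3) In case (a), $\eta$ is divisible by $m>c$, so (2) applies.

In case (b), suppose first that $\mathcal H=\mathcal Hom(E',E'')$ has positive rank on a component of geometric genus $\ge2$. We use the Chern class argument of [MS]. By Lemma 1.1, the spaces $H^1(\mathcal H\otimes\xi)$ form a vector bundle of rank $h^1(\mathcal H)$ on $\mathrm{Pic}^0(X)$. Let $n_j$ be the rank of $\mathcal H$ on $X_j$, and $\vartheta_j$ the theta class of $\mathrm{Pic}^0(X_j)$. Modulo classes of points, $[\mathcal H]=\sum n_j[\pi_*\mathcal O_{X_j}]$. So Grothendieck–Riemann–Roch, with a normalized Poincaré bundle, gives the total Chern class $\exp(\sum n_j\vartheta_j)$.

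Pullback from $\mathrm{Pic}^0(\widetilde X)$ is injective on rational cohomology. Hence $c_2\neq0$ and $h^1(\mathcal H)\ge2$. By (1.3), $J$ contains a regular sequence of length two, so $H^0_J=H^1_J=0$.

In the remaining case, the grading of the hull is trivial at every singular point other than a node. Then $\widehat A$ arises by a flat base change in degree zero from the ring formed with the nodes and the $w_i$ alone. That ring is seminormal, because the local model at a node is seminormal ([Fa1], [Su2, Lemma 1.4]). Now apply Lemma 1.4. $\square$

## §2 Generalized parabolic sheaves

Fix formal parameters $t=(t_x)_{x\in B}$, and put
$$O=\prod_pO_p\ \subset\ \widetilde O=\prod_{x\in B}\mathbb C[[t_x]]\ \subset\ K=\prod_{x\in B}\mathbb C((t_x)),\qquad M_0=\widetilde O^r.$$
A subscript $R$ denotes series with coefficients in a $\mathbb C$-algebra $R$. Let $\mathcal B$ be the smooth stack of parabolic bundles of type $\omega$ on $\widetilde X$.

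**Definition 2.1.** A *generalized parabolic sheaf of depth $N$* is a pair $(E,F)$, where $E\in\mathcal B$ and $F$ is an $\mathcal O_X$-module with
$$\pi_*E(-NB)\subset F\subset\pi_*E(NB).$$
In families we require $\pi_*E(NB)/F$ to be flat. Let $\mathcal P_N$ be the stack of such pairs, and let $f_N:\mathcal P_N\to\mathcal T$ send $(E,F)$ to $F$.

The map $\mathcal P_N\to\mathcal B$ is a fibre bundle. Its fibre is the projective scheme $Z_N$ of $O$-lattices $M$ with $t^NM_0\subset M\subset t^{-N}M_0$.

**Lemma 2.1.** *Let $S=\mathrm{Spec}\,A$ be of finite type, with a map to $\mathcal T$, and put $S_N=S\times_{\mathcal T}\mathcal P_N$.*

1. *$S_N\to S$ is projective, and it is surjective if $t^N\widetilde O\subset O$.*
2. *Every point of $\mathcal T$ with values in an Artin local $\mathbb C$-algebra lifts to some $\mathcal P_N$.*
3. *$A\to H^0(S_N,\mathcal O)$ is injective for $N\gg0$.*

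*Proof.* (1) Take an effective Cartier divisor $D$ on $X$, supported at the singular points, with $\pi^*D\ge2NB$. A lift of a family $F$ is given by $\mathcal E=\pi_*E(NB)$. This is a sheaf $F\subset\mathcal E\subset F(D)$ with flat quotient, such that $\widetilde O\mathcal E\subset\mathcal E$ and $t^{2N}\mathcal E\subset F$. These are closed conditions on the Grassmannians of the vector bundle $F(D)/F$ over $S$. For surjectivity, take $E=\pi^*F/\text{torsion}$.

(2) Let $R$ be the algebra, and $\widehat F$ the completion of $F$ along the singular points. The ring $K_R$ is Artinian, so $\widehat F\otimes K_R$ is free. After choosing a basis, $\widehat F$ lies between $t^NM_{0,R}$ and $t^{-N}M_{0,R}$ for some $N$. The module $K_R^r/\widehat F=\varinjlim F(nD)/F$ is $R$-flat, and so is its direct summand $t^{-N}M_{0,R}/\widehat F$. Replacing $\widehat F$ by $M_{0,R}$ defines $E$.

(3) By primary decomposition, $A$ embeds in a finite product of Artin local rings $A_{\mathfrak p}/\mathfrak p^nA_{\mathfrak p}$. Apply (2) to each of them. $\square$

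Put $G(R)=GL_r(K_R)$ and $G^+(R)=GL_r(\widetilde O_R)$. For lattices $M$ and $M'$, put
$$(M|M')=\det(M/t^nM_0)^{-1}\otimes\det(M'/t^nM_0),\qquad n\gg0,$$
with the usual sign rule for determinant lines. Let $L$ be the line bundle $(M|M_0)$ on the $Z_N$. Let $\widehat G$ be the group of pairs consisting of $g\in G$ and a generator of $(gM_0|M_0)$. This is the standard central extension of $G$ by $\mathbb G_m$ ([PS], [BL, §4]). It contains $G^+$ and acts on $L$.

Let $\widehat{\mathcal B}=\varprojlim\mathcal B_n$, where $\mathcal B_n$ parametrizes bundles with a trivialization on $nB$. A point $(E,\alpha)$ of $\widehat{\mathcal B}$ and a lattice $M$ define a sheaf $E_M$ on $X$. It equals $E$ off the singular points and has completion $\alpha^{-1}M$. We have
$$\Theta(E_M)=\Theta(E)\otimes L^k|_M.\tag{2.1}$$

The group $G$ acts on $\widehat{\mathcal B}$ by $g(E,\alpha)=(E_{g^{-1}M_0},g\alpha)$. Its diagonal action on triples $(E,\alpha,M)$ does not change $E_M$. Conversely, an isomorphism between the sheaves of two triples is induced by a unique element of $G$. By (2.1) applied to $M=g^{-1}M_0$, the group $\widehat G$ acts on $\Theta$ over $\widehat{\mathcal B}$, and (2.1) is equivariant.

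**Notation 2.1.** Let $\mathcal B^d_n$ be the component of multidegree $d$. Put
$$\Gamma=\bigoplus_d\varinjlim_nH^0(\mathcal B^d_n,\Theta),\qquad W=\varinjlim_NW_N,\qquad W^{sn}=\varinjlim_NW_N^{sn},$$
where $W_N=H^0(Z_N,L^k)^*$ and $W^{sn}_N=H^0(Z^{sn}_N,L^k)^*$.

These are rational $G^+$-modules. For finitely generated $R$, the group $\widehat G(R)$ acts functorially on $W\otimes R$ and $\Gamma\otimes R$. For $\Gamma$, both assertions use that $\mathcal B_n^d$ is integral, so that sections are determined on a quasi-compact open substack. The group $\widehat G(\mathbb C)$ acts on $W^{sn}$, and the centre acts by the same character on all three spaces.

**Lemma 2.2.** *The preimage $\widehat G'$ of $SL_r(K)$ acts on $W^{sn}$ as a group functor.*

*Proof.* The affine Grassmannian of $SL_r$ is, as a functor, the union of its Schubert varieties, and these are normal ([BL], [Fa2]). The preimage in $\widehat G'$ of a product of Schubert varieties acts on $(Z_N,L)$ through its quotient $Q$ by a congruence subgroup. This $Q$ is a normal variety. Hence $Q\times Z_N^{sn}$ is seminormal, and the action map lifts to $Q\times Z^{sn}_N\to Z^{sn}_{N'}$. The axioms of an action hold because they hold at closed points. $\square$

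Let $\mathrm{Hom}_{\widehat G}$ denote the linear maps which commute with $\widehat G(R)$ for all finite local $\mathbb C$-algebras $R$.

**Proposition 2.1.** *Pullback to the $\mathcal P_N$ gives*
$$H^0(\mathcal T,\Theta)=\mathrm{Hom}_{\widehat G}(W,\Gamma),\qquad H^0(\mathcal T^{sn},\Theta)=\mathrm{Hom}_{\widehat G(\mathbb C)}(W^{sn},\Gamma).$$

*Proof.* Pushing forward to $\mathcal B$ and using (2.1), we get
$$H^0(\mathcal P_N,f_N^*\Theta)=\mathrm{Hom}_{G^+}(W_N,\Gamma),\tag{2.2}$$
and likewise for $\mathcal P_N^{sn}$. Only finitely many $d$ contribute, because the scalar automorphisms of $E$ on each $X_j$ act on the bundle associated with $W_N$ through finitely many characters.

Thus $\phi\in\mathrm{Hom}_{G^+}(W,\Gamma)$ is a compatible system of sections $s_N$ on the $\mathcal P_N$. It commutes with $\widehat G$ exactly when its value at a triple over a finite local algebra depends only on the sheaf $E_M$. Pullbacks of sections on $\mathcal T$ have this property, and pullback is injective by Lemma 2.1(3).

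Conversely, let $\phi$ have this property. Let $S=\mathrm{Spec}\,A\to\mathcal T$ be smooth, with $\Theta$ trivial on $S$. By Lemma 2.1(2), $\phi$ defines an element $\sigma_a\in\widehat{\mathcal O}_{S,a}$ at every closed point $a$.

Choose $N$ such that $A$ injects into the finite $A$-algebra $A_N=H^0(S_N,\mathcal O)$. The element $s_N\in A_N$ agrees with $\sigma_a$ in the complete local ring at every closed point of $S_N$ over $a$. By properness, $s_N=\sigma_a$ in $A_N\otimes_A\widehat{\mathcal O}_{S,a}$. So the class of $s_N$ in $A_N/A$ vanishes after every completion, and $s_N\in A$. These sections are determined by their germs $\sigma_a$. They therefore glue to a section on $\mathcal T$ which induces $\phi$.

In the seminormal case, equivariance under $\widehat G(\mathbb C)$ says that the value at a closed point depends only on $E_M$. For $N$ large, the image of $S_N^{sn}$ in $S\times\mathbb A^1$ under the projection and $s_N$ is then finite and bijective over $S$. Hence $s_N$ is a function on $S^{sn}$. These functions glue, since they are determined by their values at closed points. $\square$

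## §3 The factorization theorem

We have $G^+=G^\circ\times U$, where $U=1+t\widetilde O$ consists of scalar matrices and $G^\circ$ consists of the matrices whose determinant is constant on each branch. For a dominant $\lambda\in(\mathbb Z^r)^B$, let $V_\lambda$ be the irreducible representation of $GL_r^B$, viewed as a $G^+$-module. For a rational $G^+$-module $V$, put
$$V[\lambda]=\mathrm{Hom}_{G^\circ}(V_\lambda^*,V).$$

**Definition 3.1.** For a single singularity $O$, the *multiplicity spaces* are
$$\mathbb M^\mu(O)=(W[\mu]^U)^*,\qquad\mathbb M^\mu_{sn}(O)=(W^{sn}[\mu])^*.$$

With several singular points, $Z_N$ is the product of the schemes attached to the $O_p$. Hence $W[\mu]^U$ and $W^{sn}[\mu]$ are the tensor products of the corresponding spaces for the $O_p$.

**Notation 3.1.** Let $\Lambda_k$ be the set of dominant $\lambda\in\mathbb Z^r$ with $\lambda_1-\lambda_r\le k$. Put
$$\sigma\lambda=(\lambda_r+k,\lambda_1,\dots,\lambda_{r-1}),\qquad\lambda^*=(k-\lambda_r,\dots,k-\lambda_1).$$
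Extend $\lambda$ to a non-increasing sequence by $\lambda_{i-r}=\lambda_i+k$, so that $\sigma$ becomes the shift. This shows that $\sigma$ generates a free action of $\mathbb Z$ on $\Lambda_k$. Each orbit meets $P_k$ exactly once, and meets $P_k^*=\{\mu^*\mid\mu\in P_k\}$ exactly once.

**Lemma 3.1.** *Restriction gives isomorphisms*
$$\mathrm{Hom}_{\widehat G}(W,\Gamma)=\bigoplus_{\mu\in P_k^B}\mathrm{Hom}(W[\mu]^U,\Gamma[\mu]^U),$$
$$\mathrm{Hom}_{\widehat G(\mathbb C)}(W^{sn},\Gamma)=\bigoplus_{\mu\in P_k^B}\mathrm{Hom}_U(W^{sn}[\mu],\Gamma[\mu])=\bigoplus_{\mu\in P_k^B}\mathrm{Hom}(W^{sn}[\mu],\Gamma[\mu]^U).$$
*At any branch one may use $P_k^*$ instead of $P_k$.*

*Proof.* The Lie algebra of $\widehat G$ is the extension of $\mathfrak{gl}_r(K)$ by the cocycle $\sum_x\mathrm{Res}_x\mathrm{tr}(b\,da)$, and our modules have level $k$ [BL]. It is spanned by three subalgebras:

- $\widehat{\mathfrak g}'=\mathrm{Lie}\,\widehat G'$;
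- the Lie algebra of the diagonal torus $T\subset GL_r^B$;
- the Heisenberg algebra $\mathfrak h$, which is the preimage of the scalar series without constant term.

The algebra $\mathfrak h$ commutes with $\widehat{\mathfrak g}'$ and $T$. We use two standard facts.

(i) Suppose that an $\widehat{\mathfrak{sl}}_r$-module of level $k$ is integrable, and that each vector is killed by $t^n\mathfrak{sl}_r[[t]]$ for $n\gg0$. Then it is a direct sum of irreducible integrable highest weight modules ([DLM, Theorem 3.7]; cf. [Kac, §10.7]).

(ii) An $\mathfrak h$-module $V$ of level $k$ on which $U$ acts rationally is $V^U\otimes\Phi$, where $\Phi$ is the irreducible Fock module [Kac, §9.13]. The elements $t_x^n$, $n>0$, act on $\Phi$ as partial derivatives on a polynomial ring. So $\Phi=\mathcal O(U)$ as a $U$-module.

Fact (i) applies, one branch at a time, to $\Gamma$, to $W$, and by Lemma 2.2 to $W^{sn}$, since $G^+$ and the root subgroups act rationally. For each of these modules $V$, the $T$-eigenspaces of highest weight vectors are the $V[\lambda]$. They vanish unless $\lambda\in\Lambda_k^B$. Hence
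$$\mathrm{Hom}_{\widehat{\mathfrak g}',T,\mathfrak h}(W,\Gamma)=\prod_{\lambda\in\Lambda_k^B}\mathrm{Hom}_{\mathfrak h}(W[\lambda],\Gamma[\lambda]).\tag{3.1}$$
The same holds with $W^{sn}$ and $U$ in place of $W$ and $\mathfrak h$.

Let $\tau_x\in\widehat G(\mathbb C)$ lift the map $e_1\mapsto t_xe_r$, $e_i\mapsto e_{i-1}$ $(i>1)$ on the branch $x$. The group $\widehat G(\mathbb C)$ is generated by the centre, the root subgroups, $T$, $U$ and the $\tau_x$. For a finite local algebra $R$, the group $\widehat G(R)$ is generated by $\widehat G(\mathbb C)$ and $\exp(\mathfrak m_R\otimes\mathrm{Lie}\,\widehat G)$. So the left sides in the lemma are the invariants in (3.1), and in its seminormal analogue, under conjugation by the $\tau_x$.

The element $\tau_x$ commutes with $U$. It normalizes $\widehat{\mathfrak g}'$, $\mathfrak h$, $T\times\mathbb G_m$ and the Iwahori subgroup. It permutes the coordinates of a $T$-weight cyclically and adds the weight of $(M_0/\tau_xM_0)^{-k}$. Thus
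$$\tau_xV[\lambda]=V[\sigma_x\lambda],\tag{3.2}$$
where $\sigma_x$ applies $\sigma$ at $x$.

The $\tau_x$ commute modulo the centre. So $\mathbb Z^B$ acts on (3.1) and permutes its factors freely. The invariants project isomorphically onto the factors indexed by any set of orbit representatives. Finally, apply (ii), with Schur's lemma in the first case and Frobenius reciprocity for $\mathcal O(U)$ in the second. $\square$

By Borel–Weil, and by Theorem 1.1(1) for the smooth curve $\widetilde X$,
$$\Gamma[\mu]^U=H^0\Big(\mathcal B,\Theta\otimes\bigotimes_{x\in B}V_{\mu_x}(E_x)\Big)=\bigotimes_jH^0(\mathcal U^\mu_{X_j},\Theta).\tag{3.3}$$

**Lemma 3.2.** *Let $\alpha\in P_k$ and $\beta\in P_k^*$. Place these weights at two points of $\mathbb P^1$, or at one smooth point on each of two lines meeting in a node. Then $\mathcal U$ is a reduced point if $\beta=\alpha^*$, and is empty otherwise.*

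*Proof.* We list the stable parabolic sheaves with $\theta=0$. On $\mathbb P^1$, a summand $\mathcal O(d)$ satisfies $k(d+1)<2k$ as a subsheaf and $k(d+1)>0$ as a quotient. So the bundle is trivial. Two filtrations of a vector space have a common splitting. Hence a stable sheaf is $\mathcal O$ with weights $(a,k-a)$.

Now take two lines meeting at $x_0$. A stable sheaf supported on one line has rank one there. Its weight is $0$ on the first line, or $k$ on the second.

For any other stable $E$, let $E^i$ be the largest subsheaf and $E_i$ the largest torsion free quotient supported on the $i$-th line. Then $E_i(-x_0)\subset E^i$. By stability, the summands of $E^i$ have degree $\le-1$ and those of $E_i$ have degree $\ge0$. So $E_i$ is trivial and $E^i=E_i(-x_0)$. This means that $E$ is a trivial vector bundle, hence again $\mathcal O$ with weights $(a,k-a)$.

In both cases a polystable sheaf of the given type exists only if $\beta=\alpha^*$, and it then exists and is unique. The moduli space is reduced because the curve is nodal. $\square$

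**Proposition 3.1.** *Give $Y=Y(O)$ the weights $\mu_x^*$ at its points at infinity. Then*
$$\mathbb M^\mu_{sn}(O)\cong H^0(\mathcal U_Y^{sn},\Theta),\qquad\mathbb M^\mu(O)\cong H^0(\mathcal T_Y,\Theta),$$
*and both spaces are finite dimensional.*

*Proof.* Apply Theorem 1.1(1), Proposition 2.1 and Lemma 3.1 to $Y$. By (3.3) and Lemma 3.2, only the summand $\mu$ survives, and $\Gamma[\mu]^U$ is a line. This gives both isomorphisms. The first space is finite dimensional because $\mathcal U_Y^{sn}$ is projective.

By Theorem 1.1(2), Lemma 2.1(3) and (2.2), the second space embeds in $\mathrm{Hom}_{G^+}(W_N,\Gamma)$ for some $N$. The module $W_N$ has a finite filtration with quotients $V_\lambda^*$. Each $\mathrm{Hom}_{G^+}(V_\lambda^*,\Gamma)=\Gamma[\lambda]^U$ is finite dimensional by (3.2) and (3.3). $\square$

**Theorem 3.1.** *The Factorization Theorem holds with the multiplicity spaces of Definition 3.1.*

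*Proof.* Proposition 2.1, Lemma 3.1, formula (3.3) and Proposition 3.1 give the stated decompositions of $H^0(\mathcal T^{sn},\Theta)$ and $H^0(\mathcal T,\Theta)$. Theorem 1.1 transfers them to the moduli spaces. $\square$

For a node, label the branches by $(\mu,\nu)\in P_k\times P_k^*$. By Proposition 3.1 and Lemma 3.2, both multiplicity spaces are lines if $\nu=\mu^*$, and are zero otherwise. Comparing the decompositions of $X$ and of a partial normalization gives the following.

**Corollary 3.1.** *Let $X$ be the union of two arbitrary reduced curves $C_1$ and $C_2$ which meet in one node. Then*
$$H^0(\mathcal U_X^{sn},\Theta)\cong\bigoplus_{\mu\in P_k}H^0\big((\mathcal U^\mu_{C_1})^{sn},\Theta\big)\otimes H^0\big((\mathcal U^{\mu^*}_{C_2})^{sn},\Theta\big),$$
*canonically up to a scalar on each summand. For smooth $C_1$ and $C_2$ this is the decomposition of [Su2, Theorem 3.1].*

**Remark 3.1.** The two kinds of multiplicity differ in general. For a cusp and $r=1$, the scheme $\mathcal U_Y$ is a cuspidal cubic when $\mu=0$, and $\Theta$ has degree $k$. So $\dim\mathbb M^0=k$, while $\dim\mathbb M^0_{sn}=k+1$.

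## §4 A counterexample for the moduli scheme

Fix $m\ge1$ and put $e=m+4$. Let
$$R=\mathbb C[a_1,\dots,a_e]/(a_i^2-a_1^2\mid 2\le i\le e).$$
This is a reduced complete intersection of $2^{e-1}$ lines. Let $(O_1,\mathfrak m)$ be its completion at the origin. Let $O=O_1\times_{\mathbb C}\mathbb C[[t]]$ be obtained by adding one transversal branch. Put $M'=\mathfrak m$ and $M''=t\mathbb C[[t]]$, and let $A_p$ be the graded hull of the $O$-module $M'\oplus M''$.

**Lemma 4.1.** $H^1_J(A_p)_{m+1}\ne0$.

*Proof.* Every deformation of $M'$ is killed by $t$, since $t\mathfrak m=0$ and $\mathfrak m$ contains an element which is regular on $M'$. As $O_1$ is Gorenstein, $\mathrm{Ext}^1_{O_1}(\mathfrak m,O_1)=0$. So the map which sends a point of $\mathrm{Spf}\,O_1$ to its ideal is formally smooth onto the deformations of $M'$. The ring $O_1$ is reduced, singular and one dimensional, so it has no power series variable to split off. It is therefore the hull of $M'$. The versal module $\mathcal M'$ is the ideal of the diagonal, and its fibre at the singular point of the curve is the $O_1$-module $\mathfrak m$.

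The module $M''$ is rigid. If $K'$ is the total ring of fractions of $O_1$, then
$$\mathrm{Ext}^1_O(M',M'')=\mathrm{Hom}_O(M',\mathbb C((t))/M'')=\mathrm{Hom}(M'/\mathfrak mM',\mathbb C),$$
$$\mathrm{Ext}^1_O(M'',M')=\mathrm{Hom}_O(M''/tM'',K'/M').$$
The first formula also holds in families. Hence extensions of $\mathcal M'$ by $M''$ are parametrized by $\mathrm{Sym}_{O_1}\mathfrak m$.

Let $\mathfrak a\subset A_p$ be the ideal generated by the elements of negative degree. Over $A_p/\mathfrak a$, the degree filtration makes the versal module such an extension. Versality now gives graded maps in both directions between $A_p/\mathfrak a$ and $\mathrm{Sym}_{O_1}\mathfrak m$. They are bijective on tangent spaces, hence surjective, hence isomorphisms.

A second $\mathbb G_m$ acts on $A_p$ by scaling $t$. By the formulas above, it fixes the generators of degrees $0$ and $1$. It acts on the generators of degree $-1$ by a single nontrivial character. Its ring of invariants is therefore a complement to $\mathfrak a$ and contains generators of $J$. So $H^1_J(\mathrm{Sym}_{O_1}\mathfrak m)$ is a direct summand of $H^1_J(A_p)$.

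Before completion, $\mathrm{Sym}\,\mathfrak m$ is the bigraded ring
$$R[b_1,\dots,b_e]/(a_ib_j-a_jb_i,\ a_ib_i-a_1b_1),\qquad J=(b_1,\dots,b_e).$$
Its part of degree one in the $a_i$ is the $\mathbb C[b]$-module $\bigoplus_{d\ge0}R_{d+1}$, where $b_i$ acts as $a_i$. In degree $d=m+1$, the first local cohomology of this module is $\mathbb C^{2^{e-1}}/R_{e-2}$. It is nonzero, because
$$\dim R_{e-2}=\sum_{i\le e-2}\binom{e-1}{i}=2^{e-1}-1.\qquad\square$$

Let $C$ be an integral rational curve with a single singular point $p$, with complete local ring $O_1$. Let $q\in C$ be a smooth point. Blow up $(q,0)$ in $C\times\mathbb A^1$, and glue $p\times\mathbb A^1$ to the strict transform of $q\times\mathbb A^1$. We obtain a flat family with parameter $z$.

Its general fibre $X'$ is integral, with the one singularity $O$. Its special fibre is $X=C\cup\mathbb P^1$, whose components meet in the singularity $O$ and in a node. Over an affine neighbourhood $\Delta$ of $0$, choose disjoint sections $y$ and $y'$ of the smooth locus, meeting $C$ and $\mathbb P^1$ respectively. Let $\omega$ have rank $1$, level $k\ge2$, and weights $\lambda(y)=-1$, $\lambda(y')=1$.

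**Theorem 4.1.** *For $k\gg0$,*
$$h^0(\mathcal U_X,\Theta^m)>h^0(\mathcal U_{X'},\Theta^m),\qquad H^1(\mathcal U_X,\Theta^m)\neq0.$$
*Consequently, in rank $1$ and level $mk$, no multiplicities depending only on the singularities give a factorization of $H^0(\mathcal U,\Theta)$ for all curves and all data.*

*Proof.* Write $\Theta=\mathcal D^k\otimes\mathcal L$, where $\mathcal D=(\det R\Gamma)^{-1}$ and $\mathcal L=E_{y'}\otimes E_y^{-1}$. Let $\mathcal T^0\to\Delta$ be the stack of rank one torsion free sheaves with $\chi=0$, all of whose subsheaves have $\chi\le0$. The $\omega$-semistable sheaves form an open substack $\mathcal T^+$, independent of $k$. Its complement consists of the sheaves on $X$ which have a nonzero subsheaf with $\chi=0$ supported on $C$.

Simpson's construction [Si] gives a morphism $f:\mathcal U^+\to\mathcal U^0$ of moduli spaces, projective over $\Delta$ and compatible with base change. It is an isomorphism over $z\ne0$. Since $\chi=0$, the GIT polarization of $\mathcal U^0$ is a positive power of $\mathcal D$.

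The family of curves is formally trivial at $p$. At the node, the relative hull of a rank one module is $\mathbb C[[z]]$, or $\mathbb C[[u,v]]$ with $z=uv$ ([Fa1], [CKV]). By the local-to-global smoothness used in (1.3), $\mathcal T^+$ is flat over $\Delta$. Hence so is $\mathcal U^+$.

Consider the polystable point $E'\oplus\mathcal O_{\mathbb P^1}(-1)$ of $\mathcal T^0$, where $E'$ is the ideal of $p$ in $C$, twisted so that $\chi(E')=0$. Its graded hull is
$$\widehat A=\big(A_p[u,v,w_1,\dots,w_n]\big)^\wedge,\qquad\deg u=1,\quad\deg v=-1,\quad\deg w_i=0.$$
As in Lemma 1.2, the complement of $\mathcal T^+$ is $V(J)$, and $\mathcal L$ has a generator of degree $-1$. By Luna's slice theorem, the completed stalk of $R^1f_*\mathcal L^m$ at this point is
$$H^1(\mathrm{Spec}\,\widehat A\smallsetminus V(J),\mathcal O)_m=H^2_J(\widehat A)_m.$$
By (1.2) it contains $H^1_J(A_p)_{m+1}\,u^{-1}$, which is nonzero by Lemma 4.1.

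For $k\gg0$, Serre's theorems give
$$H^1(\mathcal U^+,\Theta^m)=H^0(\mathcal U^0,\mathcal D^{km}\otimes R^1f_*\mathcal L^m)\ne0.$$
This module has finite length and is supported at $z=0$. So multiplication by $z$ on it has nonzero kernel and nonzero cokernel. The module $H^0(\mathcal U^+,\Theta^m)$ is locally free of rank $h^0(\mathcal U_{X'},\Theta^m)$. The long exact sequence for multiplication by $z$ on $\Theta^m$ now gives both displayed assertions.

Suppose finally that multiplicities $n^\mu$ existed. In rank one, a component $\mathbb P^1$ of the normalization contributes $1$ if the sum of its weights is divisible by $mk$, and $0$ otherwise. By Lemma 3.2, the multiplicity of a node must then be $1$ if $\mu_1+\mu_2\equiv0\pmod{mk}$, and $0$ otherwise. For both $X$ and $X'$ the formula would give $\sum n^\mu(O)$, summed over the $\mu$ with $\sum_x\mu_x\equiv0\pmod{mk}$. This contradicts the strict inequality. $\square$

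**Remark 4.1.** The singularities above are not planar, and $X$ is reducible. We have not decided whether part (3) of the Factorization Theorem holds without hypothesis for curves with planar singularities, or for irreducible curves of geometric genus at most one.
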